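\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Minimum modulus with arbitrary coefficients]{The minimum modulus of random trigonometric polynomials with arbitrary coefficients}
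\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For i.i.d.\ coefficients with any non-degenerate law, we show that the minimum modulus of a random trigonometric polynomial, scaled as in the Gaussian case, has an exponential limit if the variance is finite and tends to infinity otherwise. For coefficients attracted to a stable law we find the limit at the heavy-tailed scale, which is a mixture of exponentials.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a non-constant complex random variable and let $\{\xi_j\}$ be independent copies of it. With $N:=2n+1$ and $\bT=\bR/2\pi\bZ$, put
\[
f_n(x):=\sum_{j=-n}^{n}\xi_je^{ijx},\qquad m_n:=\frac1{\sqrt N}\min_{x\in\bT}|f_n(x)|.
\]
Set $\kappa=1$ if $\xi$ takes its values in a line through the origin, and $\kappa=2$ otherwise. Our main theorem identifies the limit of $nm_n$ with no assumption on $\xi$.

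\begin{theorem}\label{thm:main}
Let $\sigma^2\in(0,\infty]$ be the variance of $\xi$, where $\sigma=\infty$ if $\bE|\xi|^2=\infty$. Then, for every $\tau>0$,
\[
\lim_{n\to\infty}\bP\Big(m_n\ge\frac\tau n\Big)=\exp\Big(-\kappa\sqrt{\frac\pi3}\,\frac\tau\sigma\Big).
\]
\end{theorem}

Thus finite variance is necessary and sufficient for the exponential law at this scale. We can say more about infinite variance when the tails are regular. For $0<\alpha<2$, let $\Pi=\{(u_\ell,r_\ell)\}$, with $r_1>r_2>\cdots$, be a Poisson process on $[-1,1]\times(0,\infty)$ of intensity $\frac12du\cdot\alpha r^{-\alpha-1}dr$. Given independent uniform angles $\theta_\ell$, set
\[
(L_0,L_1):=\sum_{\ell\ge1}r_\ell e^{i\theta_\ell}(1,iu_\ell).
\]
Conditionally on $\Pi$, this vector has a continuous density $p_\Pi$ on $\bC^2$ (see \eqref{eq:Psi}), and we define
\[
\Lambda_\alpha:=\int_\bC|v|\,p_\Pi(0,v)\,dv .
\]
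For $\alpha=2$ we let $\Pi$ be empty and take $L_0$ and $\sqrt3L_1$ to be independent standard complex Gaussians. The same formula then gives $\Lambda_2=1/(2\sqrt{3\pi})$.

\begin{theorem}\label{thm:stable}
Suppose that $\sigma=\infty$ and that $U(t):=\bE[|\xi|^2;|\xi|\le t]$ is regularly varying of index $2-\alpha$, where $0<\alpha\le2$. Suppose also that either $\xi$ is real or
\begin{equation}\label{eq:planar}
\limsup_{t\to\infty}\big|\bE[\xi^2;|\xi|\le t]\big|\big/U(t)<1 .
\end{equation}
Choose $a_n\to\infty$ with $N\bP(|\xi|>a_n)\to1$ if $\alpha<2$, and with $NU(a_n)\sim a_n^2$ if $\alpha=2$. Then, for every $\tau>0$,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\bP\Big(\min_\bT|f_n|\ge\frac{\tau a_n}n\Big)=\bE\,e^{-2\pi\kappa\tau\Lambda_\alpha}.
\end{equation}
\end{theorem}

This covers every real $\xi$ of infinite variance that is attracted to a stable law. It also covers every complex one that is attracted to a stable law not supported on a line. We show in Section~\ref{sec:rate} that the limit is exponential only for $\alpha=2$. It has no mass at infinity for $\alpha\ge1$, and mass $\sin(\pi\alpha)/(\pi\alpha)$ there for $\alpha<1$. For laws of infinite variance outside Theorem~\ref{thm:stable} we prove that $nm_n\to\infty$, but we do not determine the order of $m_n$.

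\subsection{Background}
The problem goes back to Littlewood \cite{L}, who asked about random signs. In that case Konyagin \cite{K} showed that $m_n\le n^{-1+\varepsilon}$ with high probability, and Konyagin and Schlag \cite{KS} proved that $\limsup_n\bP(m_n<\varepsilon/n)\le C\varepsilon$. Yakir and Zeitouni \cite{YZ} found the exponential limit for Gaussian coefficients.

The strongest earlier result we know of is due to Cook and Nguyen \cite{CN}. They proved that the limit is the same as in the Gaussian case when $\xi$ is centered and sub-Gaussian, and is either real or has i.i.d.\ real and imaginary parts. They remark that a finite moment of sufficiently high order would do for their argument. For the related problem of the root closest to the unit circle, see \cite{MS,CNYZ}. Finite variance and stable domains of attraction were treated by Iksanov, Kabluchko and Marynych \cite{IKM} for the real zeros of real trigonometric polynomials in windows of length $O(1/n)$.

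The factor $\kappa$ deserves a comment. For real coefficients of unit variance, the arXiv version of \cite[Theorem 2]{YZ} gives the rate $2\sqrt{\pi/3}$, and this value is repeated in \cite{CN}. However, $|f_n(-x)|=|f_n(x)|$ in that case, so near-minima come in identical pairs and the correct rate is $\sqrt{\pi/3}$. This does not affect the complex case of \cite{YZ} or the comparison theorem of \cite{CN}.

\subsection{Structure of the proof}
In Section~\ref{sec:net} we detect near-minima by linearizing $f_n$ on a net, an idea taken from \cite{YZ}. As in \cite{KS,CN}, angles close to rationals of small denominator are treated separately, and as in \cite{CN,CNYZ} we use the method of moments.

Our net has spacing exactly $n^{-2}$. After rescaling, a near-minimum then corresponds to a \emph{fixed} subset of $\bC^2$. So no Edgeworth expansion is needed, and a qualitative local limit theorem is enough. We prove one in Section~\ref{sec:poisson} by the classical method of band-limited test functions \cite[Chapter 10]{B}. It also keeps track of the large coefficients, which identifies the random rate when $\alpha<2$. Section~\ref{sec:infinite} deals with arbitrary laws of infinite variance.

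The arithmetic input is Lemma~\ref{lem:diff}. Its ingredients, Dirichlet's theorem and finite differences, come from \cite{KS,CN}; see also \cite{MY}. We add a doubling of the step, which gives a short proof and a bound linear in $n$.

\subsection{Two exercises}
Write $\|u\|$ for the distance from $u$ to $2\pi\bZ$. Put $Q:=\lfloor n^{1/100}\rfloor$ and
\[
\fM:=\{x\in\bT:\ \|qx\|\le Q^2/n\text{ for some }1\le q\le Q\}.
\]
This is a union of at most $Q^2$ \emph{major arcs}, of lengths between $1/n$ and $2Q^2/n$. A tuple $(x_1,\dots,x_k)$ is \emph{$\rho$-spread} if the $2k$ points $\pm x_a$ are at mutual distances at least $\rho/n$ in $\bT$.

\begin{lemma}\label{lem:diff}
Fix $k\ge1$ and $\rho>0$. Let $J\subset[-n,n]$ be an interval of at least $n$ integers, let $(x_a)_{a\le k}$ be $\rho$-spread, and let $\psi(j)=\re\sum_at_ae^{ijx_a}$ with $t\in\bC^k$. Assume either that $\max_a|t_a|\le1/k$, or that $|t|\le n^2$ and no $x_a$ lies in $\fM$. Then, for large $n$,
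\[
\sum_{j\in J}\|\psi(j)\|^2\ge c(k,\rho)\,n\min(|t|^2,1).
\]
\end{lemma}

\begin{proof}
First we note that for every interval $J'$ of at least $n/2$ integers and every $t$,
\begin{equation}\label{eq:ingham}
\sum_{j\in J'}\psi(j)^2\gg n|t|^2 .
\end{equation}
Indeed, we may take $J'=[0,n/2)$ and $|t|=1$. Along a sequence of counterexamples we may assume that $t$ converges, and that each difference of two of the frequencies $\pm x_a$, reduced modulo $2\pi$ and multiplied by $n$, converges or tends to infinity in modulus. Group the frequencies at distance $O(1/n)$ from each other. Then $n^{-1}\sum\psi(j)^2$ tends to a sum over the groups of integrals $\int_0^{1/2}|\sum_bc_be^{i\lambda_bu}|^2du$. Within a group the $\lambda_b$ are distinct, and not all the $c_b$ vanish. So the limit is positive, a contradiction.

If $\max|t_a|\le1/k$, then $\|\psi\|=|\psi|$ and we are done. Otherwise put $d=300k$ and
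\[
T(h):=\max_a|t_a|\,|e^{ihx_a}-1|^d .
\]
Dirichlet's theorem gives $1\le q\le Q$ with $\|qx_a\|\ll Q^{-1/k}$ for all $a$, so that $T(q)=o(1)$. Pick $a$ with $|t_a|>1/k$. Since $\|qx_a\|>Q^2/n$, some $h=2^lq\le\pi n/Q$ has $\|hx_a\|\ge\pi/2$, and hence $T(h)>1/k$. As $T(2h)\le2^dT(h)$, an earlier term $h$ of the sequence $q,2q,4q,\dots$ satisfies $2^{-d}/k<T(h)\le1/k$.

Let $\Delta\psi(j)=\psi(j+h)-\psi(j)$. Then $\Delta^d\psi$ has the same form as $\psi$, with coefficients $t_a(e^{ihx_a}-1)^d$, and $|\Delta^d\psi|\le1$. The interval $J'=\{j:\ j,\,j+dh\in J\}$ has at least $n/2$ elements. By the triangle inequality for $\|\cdot\|$ and \eqref{eq:ingham},
\[
4^d\sum_{j\in J}\|\psi(j)\|^2\ge\sum_{j\in J'}\|\Delta^d\psi(j)\|^2=\sum_{j\in J'}|\Delta^d\psi(j)|^2\gg n. \qedhere
\]
\end{proof}

The second exercise bounds the chance that a randomly perturbed curve passes near the origin. For a $C^1$ curve $G$ on an interval $I$, set
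\begin{equation}\label{eq:length}
\cL(G,I):=\int_I\frac{|G'|}{1+|G|^2}\le\sum_{T\in\{\re G,\im G\}}\int_\bR\frac{\#\{x\in I:T(x)=u\}}{1+u^2}\,du .
\end{equation}

\begin{lemma}\label{lem:curve}
Let $G$ be deterministic and $0<r\le1$. Let $H=H_1+H_2$, where $H_1,H_2$ are independent random $C^1$ curves such that, for $x\in I$, $w\in\bC$ and $i=1,2$,
\[
\bE|H_i(x)|^2\le C_0,\qquad\bE|H_i'(x)|\le K_1,\qquad\bP(|H_i(x)-w|\le2r)\le Br^2 .
\]
Then, with an implied constant depending only on $C_0$,
\[
\bP\big(\min_I|G+H|\le r\big)\ll Br\big(r+K_1|I|+\cL(G,I)\big).
\]
\end{lemma}

\begin{proof}
Let $E_x=\{|G(x)+H(x)|\le2r\}$. If $|G(x)|\ge4$, then $E_x$ forces $|H_i(x)|\ge|G(x)|/4$ for some $i$. Conditioning on that $H_i$ gives $\bP(E_x)\ll Br^2/(1+|G(x)|^2)$, and this also holds when $|G(x)|<4$. Likewise $\bE[|H_i'(x)|;E_x]\le K_1Br^2$.

If $\min_I|G+H|\le r$, then either $E_x$ holds at the left endpoint of $I$, or $\int_I|G'+H'|\mathbf 1_{E_x}dx\ge r$. Markov's inequality finishes the proof.
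\end{proof}

\subsection*{Notation}
The relations $A\ll B$ and $A=O(B)$ mean $|A|\le CB$ with $C$ independent of $n$, and $n$ is always large. ``With high probability'' means with probability tending to $1$. Integrals over $\bC^k$ are with respect to Lebesgue measure, and $t\cdot w=\sum t_aw_a$. We write $D(x)=\sum_{|j|\le n}e^{ijx}$ for the Dirichlet kernel, and $J_-=[-n,-1]$, $J_+=[0,n]$ for the two halves of the index set.

A tilde on a random variable denotes the difference of two independent copies. For a real random variable $\theta$,
\begin{equation}\label{eq:sym}
1-|\bE e^{i\theta}|\ge\tfrac12\bE(1-\cos\widetilde\theta)\ge\pi^{-2}\,\bE\|\widetilde\theta\|^2 .
\end{equation}
We use two classical concentration inequalities \cite{E}. For a random vector $Y\in\bC^k$, Esseen's inequality states that
\begin{equation}\label{eq:esseen}
\sup_w\bP(|Y_a-w_a|\le r_a\ \forall a)\ll\prod_ar_a^2\int_{\{|t_a|\le1/r_a\ \forall a\}}|\bE e^{i\re t\cdot Y}|\,dt .
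\end{equation}
For independent real $Y_j$, the Kolmogorov--Rogozin inequality, in Esseen's form, states that
\begin{equation}\label{eq:KR}
\sup_w\bP\Big(\Big|\sum Y_j-w\Big|\le\delta\Big)\ll\delta\Big(\sum\bE\min(\widetilde Y_j^2,\delta^2)\Big)^{-1/2}.
\end{equation}

\section{Counting near-minima on a net}\label{sec:net}

In this section and the next we assume either the hypotheses of Theorem~\ref{thm:stable}, or that $\sigma<\infty$. In the latter case we put $\alpha=2$ and $a_n=\sigma\sqrt N$, so that Theorem~\ref{thm:main} also takes the form \eqref{eq:limit}.

Let $\xi^{[R]}$ be $\xi$ conditioned on $|\xi|\le R$, and let $\sigma_R^2$ be its variance. If $\sigma=\infty$, then Cauchy--Schwarz gives $|\bE\xi^{[R]}|^2=o(U(R))$, so $\sigma_R^2\sim U(R)$. After multiplying $\xi$ by a unimodular constant, we are therefore in one of three cases:
\begin{itemize}
\item \emph{real}: $\xi$ is real;
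\item \emph{planar}: $|\bE(\xi^{[R]}-\bE\xi^{[R]})^2|\le(1-c)\sigma_R^2$ for some $c>0$ and all $R\ge R_0$;
\item \emph{affine}: $\sigma<\infty$ and $\im\xi$ is a non-zero constant.
\end{itemize}
We have $\kappa=1$ in the first case and $\kappa=2$ in the other two.

By Karamata's theorem \cite{BGT}, $t^2\bP(|\xi|>t)/U(t)\to(2-\alpha)/\alpha$. Hence $a_n^2\asymp N\sigma_{a_n}^2\gg n$. Enlarging $R_0$ if necessary, Potter's bounds \cite{BGT} give
\begin{equation}\label{eq:potter}
N\sigma_R^2/a_n^2\gg(R/a_n)^{2-\alpha/2},\qquad R_0\le R\le a_n .
\end{equation}

Fix $\tau>0$ and $M\ge1$. Until the end of Section~\ref{sec:poisson} we \emph{condition on $\max_j|\xi_j|\le Ma_n$}, so that the $\xi_j$ are independent copies of $\xi^{[Ma_n]}$. Write
\[
F:=\frac{f_n}{a_n}=H+bD,\qquad H(x):=\sum_jX_je^{ijx},
\]
where $b:=\bE\xi_0/a_n$ and $X_j:=\xi_j/a_n-b$. Then $|X_j|\le2M$, $N\bE|X_j|^2\ll1$ and $|b|\ll n^{-1/2}$. Let $H_\pm$ be the part of $H$ with $j\in J_\pm$.

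\begin{lemma}\label{lem:ball}
Let $(x_a)_{a\le k}$ be $\rho$-spread. If no $x_a$ lies in $\fM$, then for $1\le|t|\le n^{3/2}$,
\begin{equation}\label{eq:decay}
\sum_{j\in J_\pm}\bE\Big\|\re\Big(\widetilde X_j\sum_at_ae^{ijx_a}\Big)\Big\|^2\gg|t|^{\alpha/4},
\end{equation}
and for $r\ge n^{-5/4}$ and $w\in\bC^k$,
\begin{equation}\label{eq:ball}
\bP(|H_\pm(x_a)-w_a|\le r\ \forall a)\ll r^{2k}.
\end{equation}
In the planar case, adding a constraint $|H_\pm(-x_1)-w'|\le\delta$ with $\delta\ge n^{-5/4}$ multiplies the bound by $\delta^2$. For $r\ge n^{-1/3}$, \eqref{eq:ball} holds even if some $x_a$ lie in $\fM$.
\end{lemma}

\begin{proof}
Let $R=\max(R_0,a_n/(4k|t|))$. Restrict the expectation to the event that both copies of $\xi_j$ have modulus at most $R$, and apply Lemma~\ref{lem:diff} to the coefficient vector $A=\widetilde X t$.

If $R>R_0$, then $\max|A_a|\le1/k$, so no condition involving $\fM$ is needed. By \eqref{eq:potter} the sum is $\gg n|t|^2\sigma_R^2/a_n^2\gg|t|^{\alpha/2}$. If $R=R_0$, then $|t|\gg a_n$ and $|A|\le n^2$. Also $|A|a_n/|t|$ is bounded, so $\min(|A|^2,1)\gg|A|^2a_n^2/|t|^2$. The sum is then $\gg n\ge|t|^{2/3}$. This proves \eqref{eq:decay}.

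In the planar case, the same argument works with $\sum_a(t_ae^{ijx_a}+t'_ae^{-ijx_a})$ in \eqref{eq:decay}. The coefficient vector becomes $A=\widetilde Xt+\overline{\widetilde Xt'}$, and under the restriction above
\[
\bE|A|^2=(|t|^2+|t'|^2)\,\bE|\widetilde X|^2+2\re\big((t\cdot t')\,\bE\widetilde X^2\big)\gg(|t|^2+|t'|^2)\,\sigma_R^2/a_n^2 .
\]
The probability bounds follow from \eqref{eq:sym} and \eqref{eq:esseen}. When $r\ge n^{-1/3}$, only the regime $R>R_0$ occurs.
\end{proof}

To control $F$ locally we use
\[
S(x):=1+\max_{l=0,1,2}\ \sup\big\{n^{-l}|H^{(l)}(y)|:\ \|y-x\|\le1/n\text{ or }\|y+x\|\le1/n\big\}.
\]
Define $S_\pm$ in the same way from $H_\pm$, so that $S\le S_-+S_+$. By Rosenthal's inequality, $n^{-l}H^{(l)}_\pm(y)$ has bounded moments of every order, for each $l$. The same is then true of $S_\pm(x)$, because $\sup_I|g|\le|I|^{-1}\int_I|g|+\int_I|g'|$.

The net is
\[
\cX:=\{x\in n^{-2}\bZ:\ n^{-1/4}\le|x|\le\pi,\ x\notin\fM\},
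\]
except that in the real case we keep only $x>0$. Thus $|\cX|\sim\kappa\pi n^2$. We first rule out the part of the circle that the net misses.

\begin{lemma}\label{lem:arcs}
Let $E$ be the $n^{-2}$-neighborhood of $\fM\cup[-n^{-1/4},n^{-1/4}]$. Then $\bP(\min_E|F|\le\tau/n)\to0$.
\end{lemma}

\begin{proof}
The kernel $D$ is real and has $2n$ equally spaced zeros, with exactly one critical point between consecutive ones. Hence $\cL(bD,I)\ll1+n|I|$ for every interval $I$. We apply Lemma~\ref{lem:curve} to $G=bD$ and $H=H_-+H_+$, using \eqref{eq:ball}.

On $[-2n^{-1/4},2n^{-1/4}]\setminus\fM$ we take $r=\tau/n$, and get a probability $\ll(Q^2+n^{3/4})/n$. On the enlarged major arcs, at distance at least $\rho/n$ from $\{0,\pi\}$, we take $r=n^{-1/3}$ and get $O_\rho(Q^4n^{-1/3})$.

It remains to consider $|x-x_0|\le\rho/n$, where $x_0\in\{0,\pi\}$ and $\rho\le1/2$. There $|bD(x)-bD(x_0)|\le\rho|bD(x_0)|+o(1)$, and so
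\[
|F(x)-F(x_0)|\le2\rho S(x_0)+\rho|F(x_0)|+o(1).
\]
Thus $|F(x)|\le\tau/n$ implies $|F(x_0)|\le5\rho S(x_0)$. For fixed $\delta>0$, apply \eqref{eq:KR} to the real or the imaginary part of $F(x_0)$, and use \eqref{eq:potter} with $R=\delta a_n/2$. This gives $\limsup_n\bP(|F(x_0)|\le\delta)\ll\delta^{\alpha/4}$. Since $S(x_0)$ is tight, the remaining probability vanishes as $n\to\infty$ and then $\rho\to0$.
\end{proof}

For $x\in\cX$ put $W_x:=nF(x)$ and $V_x:=F'(x)/n$. Summation by parts gives $|D^{(l)}(y)|\ll n^l/\|y\|$. Hence $n^{-l}|F^{(l)}|\le S(x)$ within distance $1/n$ of $\pm x$, for $l\le2$. In particular $|V_x|\le S(x)$, and for $y=x+u/n^2$ with $|u|\le n$,
\begin{equation}\label{eq:taylor}
|nF(y)-W_x-uV_x|\le\frac{u^2S(x)}{2n},\qquad\Big|\frac{F'(y)}n-V_x\Big|\le\frac{|u|S(x)}n .
\end{equation}
Following \cite{YZ}, set $Y(w,v):=-\re(w\bar v)/|v|^2$ and $Z(w,v):=\im(w\bar v)/|v|$ for $v\ne0$. The line $u\mapsto w+uv$ is closest to the origin at $u=Y$, and its distance from the origin is $|Z|$. For $0\le\eta<1/2$ let
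\[
B_\eta:=\{(w,v):\ v\neq0,\ |\re v|\ge\eta,\ \eta\le Y\le1-\eta,\ |Z|\le\tau\}.
\]
For $\eta>0$ we also need a condition $\cR_x$ that excludes a second near-minimum close to $-x$. It is void in the real case. It reads $|F(-x)|\ge e^{-1/\eta}$ in the planar case, and $|D(x)|\ge\eta$ in the affine case. Define
\[
\cA_x:=\{(W_x,V_x)\in B_\eta\}\cap\{S(x)\le1/\eta\}\cap\cR_x,\qquad\cN_\eta:=\sum_{x\in\cX}\mathbf 1_{\cA_x}.
\]
Finally, let $\cK:=\{(w,v):|w|\le\tau+2\max(1,|v|)\}$ and $\cC_x:=\{|W_x|\le\tau+2S(x)\}$. Note that $B_\eta\subset\cK$, and that $(W_x,V_x)\in\cK$ implies $\cC_x$.

\begin{lemma}\label{lem:tail}
For a $\rho$-spread tuple in $\cX^k$ and $R\ge1/2$,
\begin{equation}\label{eq:tail}
\bP\Big(\bigcap_a\cC_{x_a},\ \max_aS(x_a)>R\Big)\ll n^{-2k}R^{-1}.
\end{equation}
In particular $\bP(\bigcap_a\cC_{x_a})\ll n^{-2k}$. Moreover, summing over $1$-spread tuples in $\cX^k$,
\begin{equation}\label{eq:regular}
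\lim_{\eta\to0}\limsup_{n\to\infty}\sum\bP\Big(\bigcap_a\cC_{x_a}\cap\big(\{S(x_1)>1/\eta\}\cup\cR_{x_1}^c\big)\Big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $R<\max_aS(x_a)\le2R$. Then $|W_{x_a}|\ll R$ for all $a$, and $\max_aS_\pm(x_a)>R/2$ for one of the two signs. The latter event has probability $\ll R^{-2k-1}$. Conditioning on that half of the coefficients and applying \eqref{eq:ball} to the other half gives the bound $R^{-2k-1}(R/n)^{2k}$. Summing dyadically proves \eqref{eq:tail}.

For \eqref{eq:regular}, we may assume by \eqref{eq:tail} that all $S(x_a)\le1/\eta$. In the planar case, Lemma~\ref{lem:ball} bounds each term by $O(n^{-2k}\eta^{-2k}e^{-2/\eta})$. In the affine case, $\cR_{x_1}$ fails for only a proportion $O(\eta)$ of the net, because $|D(x)|\ge|\sin(Nx/2)|$.
\end{proof}

\begin{lemma}\label{lem:sep}
For every $\eta>0$ there is $\rho>0$ such that, for large $n$, if $\cA_x$ and $\cA_y$ hold for distinct $x,y\in\cX$, then $(x,y)$ is $\rho$-spread.
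\end{lemma}

\begin{proof}
Constants here depend on $\eta$. Take $\rho=\min(\eta^2,\eta e^{-1/\eta}/2)$ and $K=\tau+1/\eta$, so that $|W_x|,|W_y|\le K$. If $y'=x+u/n^2$ with $|u|\le\rho n$, then \eqref{eq:taylor} gives $|\re nF(y')|\ge\eta|u|/2-K$. Hence
\begin{equation}\label{eq:close}
|\re nF(y')|\le K\quad\Longrightarrow\quad|u|\le4K/\eta .
\end{equation}

Suppose that $\|y-x\|\le\rho/n$. Then $y=x+u/n^2$, where $u$ is a non-zero integer, bounded by \eqref{eq:close}. By \eqref{eq:taylor}, $Y(W_y,V_y)=Y(W_x,V_x)-u+o(1)$. This is impossible, as both values of $Y$ lie in $[\eta,1-\eta]$.

Suppose that $\|y+x\|\le\rho/n$. This cannot happen in the real case, where $\cX\subset(0,\pi)\setminus\fM$. In the planar case it gives $|F(y)|\ge e^{-1/\eta}-\rho/\eta>K/n$, a contradiction. In the affine case $H$ has real coefficients, so
\[
F(y)=\overline{F(-y)}+2i(\im b)D(y),\qquad|\im b|\asymp n^{-1/2}.
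\]
In particular $\re F(-y)=\re F(y)$, and \eqref{eq:close} shows that $\|y+x\|\ll n^{-2}$. Then $F(y)$ and $F(-y)$ are both $O(1/n)$, while $|D(y)|\ge\eta-o(1)$. This contradicts the last display.
\end{proof}

\section{The mixed Poisson limit and proof of \texorpdfstring{\eqref{eq:limit}}{the limit law}}\label{sec:poisson}

In this section $\Pi$ is restricted to $\{r\le M\}$, and $\Lambda$ is the corresponding value of $\Lambda_\alpha$. Let $\Psi(t,s):=\bE[e^{i\re(tL_0+sL_1)}\mid\Pi]$. For $\alpha=2$ this equals $e^{-|t|^2/4-|s|^2/12}$. For $\alpha<2$ it equals $\prod_\ell J_0(r_\ell|t+iu_\ell s|)$, where $J_0$ is the Bessel function. Since $1-|J_0(y)|\gg y^2$ on $[0,1]$, the exponential formula for Poisson processes gives
\begin{equation}\label{eq:Psi}
\bE|\Psi(t,s)|\ll\exp\big(-c(|t|+|s|)^\alpha\big).
\end{equation}
This also holds without the restriction on $\Pi$. So $\Psi$ is almost surely integrable, and $p_\Pi$ exists and is continuous. For $B\subset\bC^2$ put
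\[
\nu_\Pi(B):=\int_Bp_\Pi(0,v)\,dw\,dv .
\]

We record the large coefficients by means of weights. For $\chi\ge0$ continuous and compactly supported in $[-1,1]\times(0,\infty)$, set
\[
\omega_n:=\exp\Big(-\sum_j\chi\big(j/n,|\xi_j|/a_n\big)\Big),\qquad\omega:=\exp\Big(-\sum_\ell\chi(u_\ell,r_\ell)\Big).
\]
When $\alpha=2$ we take only $\chi=0$.

Call $x\in\cX^k$ \emph{generic} if $\|l\cdot x\|\ge Q/n$ for all $l\in\bZ^k$ with $0<\max|l_a|\le\log n$. Generic tuples are $1$-spread. The proportion of non-generic tuples is $O((\log n)^kQ/n)=o(1)$, and for $k=1$ there are none.

\begin{proposition}\label{prop:llt}
Let $B\subset\cK$ be a Borel set whose boundary has measure zero. Then, uniformly over generic tuples,
\[
n^{2k}\,\bE\big[\omega_n;\ (W_{x_a},V_{x_a})\in B\ \forall a\big]\longrightarrow\bE\big[\omega\,\nu_\Pi(B)^k\big]<\infty .
\]
\end{proposition}

\begin{proof}
It is enough to argue along an arbitrary sequence of generic tuples. Write $W=(W_{x_a})_a$ and $V=(V_{x_a})_a$. We first show that, for fixed $t,s\in\bC^k$,
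\begin{equation}\label{eq:cf}
\Phi_n(t,s):=\bE\big[\omega_ne^{i\re(t\cdot W/n+s\cdot V)}\big]\longrightarrow\Phi(t,s):=\bE\Big[\omega\prod_a\Psi(t_a,s_a)\Big].
\end{equation}
By genericity and Weyl's criterion, the points $(j/n,jx_1,\dots,jx_k)$ equidistribute in $[-1,1]\times\bT^k$.

Let $\alpha=2$. The term $bD$ contributes $O(n^{-1/4})$ to $W/n$ and $V$. With $w_j=\sum_a(t_a+is_aj/n)e^{ijx_a}$, the variance of $\re\sum X_jw_j$ is
\[
\tfrac12\bE|X_0|^2\sum|w_j|^2+\tfrac12\re\Big(\bE X_0^2\sum w_j^2\Big)\longrightarrow\tfrac12\sum_a\big(|t_a|^2+|s_a|^2/3\big).
\]
Lindeberg's condition holds because $U$ is slowly varying, and \eqref{eq:cf} follows.

Let $\alpha<2$ and $\delta>0$. The points $\big(j/n,\,|\xi_j|/a_n,\,(\arg\xi_j+jx_a)_a\big)$ with $|\xi_j|>\delta a_n$ form a null array of independent points. By equidistribution their intensity converges. So they converge in law to $\Pi\cap\{r>\delta\}$, with independent uniform marks in $\bT^k$. The remaining coefficients contribute to $(W/n,V)$ a vector of mean $O(n^{-1/4})$ and variance $O(\delta^{2-\alpha})$. Letting $\delta\to0$ gives \eqref{eq:cf}.

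Next we dominate $\Phi_n$, which is a product over $j$. Since $\bP(\chi(j/n,|\xi_j|/a_n)\ne0)\ll1/n$, removing the weight changes each factor by $O(1/n)$. The terms involving $s$ are removed using $\|u+u'\|^2\ge\frac12\|u\|^2-|u'|^2$ and $N\bE|\widetilde X_0|^2\ll1$. Then \eqref{eq:sym} and \eqref{eq:decay} give
\[
|\Phi_n(t,s)|\le C_s\exp(-c|t|^{\alpha/4}),\qquad|t|\le n^{3/2}.
\]

Choose an integrable $g>0$ on $\bC^k$ whose Fourier transform $\widehat g$ has compact support, for instance a Fej\'er kernel convolved with a Gaussian. By Fourier inversion and dominated convergence,
\begin{align*}
n^{2k}\bE\big[\omega_ng(W)e^{i\re(t'\cdot W+s\cdot V)}\big]&=(2\pi)^{-2k}\int\widehat g(t/n-t')\Phi_n(t,s)\,dt\\
&\longrightarrow\widehat g(-t')\,\Theta(s),
\end{align*}
where $\Theta(s):=(2\pi)^{-2k}\int\Phi(t,s)\,dt$. By \eqref{eq:Psi}, $\Theta$ is continuous and integrable, and its inverse Fourier transform is $\bE[\omega\prod_ap_\Pi(0,v_a)]$. Apply L\'evy's continuity theorem and divide by $g$. We find that the measures $n^{2k}\bE[\omega_n;(W,V)\in\cdot\,]$ converge vaguely to $\bE[\omega\prod_ap_\Pi(0,v_a)]\,dw\,dv$.

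This proves the proposition for bounded $B$. By \eqref{eq:tail}, the part of $B^k$ where some $|v_a|>R$ contributes $O(1/R)$, so the general case follows.
\end{proof}

We now check that $\cN_\eta$ detects the minimum, and then compute its limit law.

\begin{lemma}\label{lem:capture}
Let $0<\tau'<\tau<\tau''$. For fixed $\eta$ and large $n$, $\cN_\eta\ge1$ implies $\min|F|<\tau''/n$. Conversely,
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\bP\big(\min|F|\le\tau'/n,\ \cN_\eta=0\big)=0 .
\]
\end{lemma}

\begin{proof}
The first assertion is \eqref{eq:taylor} with $u=Y(W_x,V_x)$.

For the second, suppose that $\min|F|\le\tau'/n$. By Lemma~\ref{lem:arcs}, and by symmetry in the real case, we may assume that the minimum is attained at $y=x+u/n^2$ with $x\in\cX$ and $0\le u\le1$. Then $\cC_x$ holds by \eqref{eq:taylor}. By \eqref{eq:regular} with $k=1$, we may also assume that $S(x)\le1/\eta$ and that $\cR_x$ holds.

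If $|V_x|\le\eta$, then $|W_x|\le\tau+1$. Otherwise $\re(F(y)\overline{F'(y)})=0$ and \eqref{eq:taylor} give $Y(W_x,V_x)=u+o(1)$ and $|Z(W_x,V_x)|\le\tau'+o(1)$. In both cases $(W_x,V_x)$ lies in
\[
B^+_\eta:=\{|v|\le\eta,\ |w|\le\tau+1\}\cup\{v\ne0,\ -\eta\le Y\le1+\eta,\ |Z|\le\tau\}\subset\cK .
\]
So $\cN_\eta=0$ forces $(W_x,V_x)\in B_\eta^+\setminus B_\eta$. By Proposition~\ref{prop:llt}, the expected number of such $x$ tends to $\kappa\pi\,\bE\nu_\Pi(B_\eta^+\setminus B_\eta)$. As $\eta\downarrow0$ these sets decrease to a Lebesgue null set, so this quantity tends to $0$.
\end{proof}

\begin{proposition}\label{prop:poisson}
We have $\displaystyle\lim_{\eta\to0}\limsup_{n\to\infty}\big|\bP(\cN_\eta=0)-\bE e^{-2\pi\kappa\tau\Lambda}\big|=0$.
\end{proposition}

\begin{proof}
Write $(m)_k=m(m-1)\cdots(m-k+1)$, and expand $\bE[\omega_n(\cN_\eta)_k]$ as a sum over tuples of distinct points of $\cX$. By Lemma~\ref{lem:sep} only $\rho(\eta)$-spread tuples contribute. By Lemma~\ref{lem:tail} each of them contributes $O_\eta(n^{-2k})$, so the non-generic ones contribute $o(1)$ in total.

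For generic tuples, \eqref{eq:regular} lets us replace $\cA_{x_a}$ by $\{(W_{x_a},V_{x_a})\in B_\eta\}$, with a total error that vanishes as $n\to\infty$ and then $\eta\to0$. By Proposition~\ref{prop:llt}, the resulting sum tends to $\bE[\omega(\kappa\pi\nu_\Pi(B_\eta))^k]$.

The section of $B_0$ at a given $v$ is a rectangle of area $2\tau|v|$. Hence $\nu_\Pi(B_\eta)\uparrow\nu_\Pi(B_0)=2\tau\Lambda$ as $\eta\downarrow0$, and $\Lambda$ has finite moments of all orders. We conclude that
\begin{equation}\label{eq:moments}
\lim_{\eta\to0}\limsup_{n\to\infty}\big|\bE[\omega_n(\cN_\eta)_k]-\bE[\omega(2\pi\kappa\tau\Lambda)^k]\big|=0 .
\end{equation}

Fix a countable family of functions $\chi$ whose weights $\omega$ determine finite measures on the space of configurations. Suppose that the proposition fails. A diagonal argument then gives a sequence $(\eta,n)\to(0,\infty)$ along which $\bP(\cN_\eta=0)$ stays away from $\bE e^{-2\pi\kappa\tau\Lambda}$, while the difference in \eqref{eq:moments} tends to $0$ for all $k$ and all $\chi$ in the family.

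Along a subsequence, $\cN_\eta$ and the point process $\{(j/n,|\xi_j|/a_n)\}$ converge jointly in law to a pair $(\cN,\Pi)$. All moments of $\cN_\eta$ are bounded, so $\bE[\omega(\cN)_k]=\bE[\omega(2\pi\kappa\tau\Lambda)^k]$. Therefore
\[
\bE[(\cN)_k\mid\Pi]=(2\pi\kappa\tau\Lambda)^k\quad\text{almost surely, for all }k.
\]
A Poisson law is determined by its moments. So, given $\Pi$, the variable $\cN$ is Poisson with mean $2\pi\kappa\tau\Lambda$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}, and of Theorem~\ref{thm:main} for $\sigma<\infty$]
Lemma~\ref{lem:capture} and Proposition~\ref{prop:poisson} give, for all $\tau'<\tau<\tau''$,
\[
\limsup_n\bP(\min|F|\ge\tau''/n)\le\bE e^{-2\pi\kappa\tau\Lambda}\le\liminf_n\bP(\min|F|>\tau'/n).
\]
The middle term is continuous in $\tau$, so \eqref{eq:limit} holds under the conditioning $\max|\xi_j|\le Ma_n$, with $\Lambda$ in place of $\Lambda_\alpha$.

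If $\alpha=2$, the conditioning event has probability tending to $1$, and $2\pi\Lambda_2=\sqrt{\pi/3}$. If $\alpha<2$, its probability tends to $e^{-M^{-\alpha}}$. This is also the probability that the restriction to $\{r\le M\}$ leaves $\Pi$ unchanged. Letting $M\to\infty$ completes the proof, and shows too that $\Lambda_\alpha<\infty$ almost surely.
\end{proof}

\section{Coefficients with infinite variance}\label{sec:infinite}

Here we assume only that $\bE|\xi|^2=\infty$, and we show that $\bP(m_n<\tau/n)\to0$. The plan is to freeze the large coefficients and apply Lemma~\ref{lem:curve} to the others.

If $\xi$ is supported on a line, we rotate it so that $\xi_j=\zeta_j+i\mu$, with $\zeta_j$ real and $\mu$ a real constant. We call this the \emph{line case}. Fix $K$ so large that $p:=\bP(|\xi|>K)$ is below a small absolute constant and $\sigma_K>0$. Outside the line case, we also require that $\xi^{[K]}$ is not supported on a line. Note that $\sigma_K\to\infty$ as $K\to\infty$.

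Put $\cJ:=\{j:|\xi_j|\le K\}$ and $s:=\sigma_K\sqrt N$, and write
\[
\frac{f_n}s=G+H,\qquad H(x):=\frac1s\sum_{j\in\cJ}\big(\xi_j-\bE\xi^{[K]}\big)e^{ijx}.
\]
Given $\cJ$ and $(\xi_j)_{j\notin\cJ}$, the polynomial $G$ is deterministic and $H$ has independent centered coefficients. As before, $H_\pm$ denote its two halves.

Let $M_n:=\max_j|\xi_j|$, which tends to infinity in probability. We work on the event that $|\cJ^c|\le2pN$ and $M_n\ge2K+2|\bE\xi^{[K]}|$. It is invariant under permutations of the coefficients and has high probability.

We need two claims. The first says that $G$ cannot wind much on the major arcs.

\begin{claim}\label{claim:length}
With high probability, $\cL(\re G+iy^{-1}\im G,\,I)\ll Q^2$ for every major arc $I$ and every $y\in(0,1]$.
\end{claim}

\begin{claim}\label{claim:axis}
In the line case, with high probability $|f_n(x)|>\tau\sqrt N/n$ for all $x$ within distance $n^{-1.7}$ of $\{0,\pi\}$.
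\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\sigma=\infty$]
We must bound the probability that $\min|G+H|<r_0:=\tau/(\sigma_Kn)$. We condition on $\cJ$ and on the large coefficients, and assume the conclusion of Claim~\ref{claim:length}.

For $k=\rho=1$, each term of the sum in Lemma~\ref{lem:diff} is at most $\pi^2\min(|t|^2,1)$. Since $p$ is small, that lemma remains true when the sum is restricted to $\cJ$. Let $\widetilde X$ be the symmetrization of $\xi^{[K]}/s$. By \eqref{eq:sym}, for $x\notin\fM$ and $|t|\le n^{5/4}$,
\[
|\bE e^{i\re tH_\pm(x)}|\le\exp\big(-cn\,\bE\min(|t\widetilde X|^2,1)\big),
\]
with $c$ absolute. The right side is at most $e^{-c|t|^2}$ for $|t|\le s/2K$, and at most $e^{-c_Kn}$ for larger $|t|$. By \eqref{eq:esseen}, Lemma~\ref{lem:curve} applies on $\bT\setminus\fM$ with $r=r_0$, $K_1=n$ and an \emph{absolute} constant $B$. Also $\cL(G,\bT)\le4\pi n$ by \eqref{eq:length}, because $G$ has degree at most $n$. So the probability of a small value outside $\fM$ is at most $C\tau/\sigma_K+o(1)$, with $C$ absolute.

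The Gaussian bound for $|t|\le s/2K$ holds at every $x$ at distance at least $1/n$ from $\{0,\pi\}$. Outside the line case it holds at every $x$, with $c$ depending on $K$, because then $\bE(\re t\widetilde X)^2\ge c_K|t|^2/n$. On these parts of the major arcs we apply Lemma~\ref{lem:curve} with $r=n^{-1/4}$. By Claim~\ref{claim:length} the total probability is $O(Q^4n^{-1/4})=o(1)$.

In the line case we must still treat $x=x_0+h$ with $x_0\in\{0,\pi\}$ and $|h|\le1/n$. By Claim~\ref{claim:axis} we may assume that $y/2n\le|h|\le y/n$ for a dyadic $y\in[n^{-0.7},1]$. On each such interval we apply Lemma~\ref{lem:curve} to the curves obtained from $G$ and $H$ by dividing imaginary parts by $y$. We take $K_1\ll n/y$ and $r=n^{-1/4}$, which exceeds $r_0/y$.

To check its hypotheses, note that the rescaled $H$ is a combination of the bounded vectors $\pm(\cos jh,\,y^{-1}\sin jh)$ with real coefficients. We have $\cos jh\ge1/2$, and the numbers $y^{-1}\tan jh$ are bounded and $1/2n$-separated. Hence
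\[
\sum_{j\in J_\pm}\big(t_1\cos jh+t_2y^{-1}\sin jh\big)^2\gg n(t_1^2+t_2^2)
\]
with an absolute constant, and this persists after restricting to $\cJ$. So \eqref{eq:sym} and \eqref{eq:esseen} give the required bound with $B\ll1$. These intervals contribute $O(Q^2n^{-1/4}\log n)=o(1)$.

Altogether $\limsup_n\bP(m_n<\tau/n)\le C\tau/\sigma_K$, and we let $K\to\infty$.
\end{proof}

Both claims use the following resampling. Choose $j^*$ uniformly among the indices with $|\xi_{j^*}|=M_n$, and choose $\iota$ uniformly in $\cJ$. By exchangeability, \emph{swapping} $\xi_{j^*}$ and $\xi_\iota$ does not change the law of the coefficient sequence.

\begin{proof}[Proof of Claim~\ref{claim:length}]
In each major arc $I$ fix a point $x_I$ with $\|lx_I\|\ge n^{-3}$ for $1\le l\le2n$. This is possible because the excluded set has measure $O(n^{-2})$.

The swap changes $sG(x_I)$ by $(\xi_{j^*}-\bE\xi^{[K]})(e^{i\iota x_I}-e^{ij^*x_I})$, and the first factor has modulus at least $M_n/2$. The angles $jx_I$ are $n^{-3}$-separated, while the angles whose cosine lies in a given interval of length $4n^{-7}$ form at most two arcs of length $O(n^{-7/2})$. So at most four values of $\iota$ make the real or the imaginary part of $sG(x_I)$ smaller than $M_nn^{-7}$ in modulus. By a union bound over the arcs, with high probability both parts have modulus at least $M_nn^{-7}$ at every $x_I$.

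Let $T$ be $\re G$ or $y^{-1}\im G$, extended to an entire function, and put $T_0=T(x_I)$. The coefficients of $sG$ have modulus at most $M_n$. Therefore $|T|\le e^{CQ^2}|T_0|$ on the complex disc of radius $4Q^2/n$ about $x_I$. Jensen's formula gives
\[
\#\{x\in I:T(x)=u\}\ll Q^2+\log\frac{|T_0|+|u|}{|T_0-u|}.
\]
The integral of the last term against $du/(1+u^2)$ is bounded uniformly in $T_0$, since $\int\log|T_0-u|\,\frac{du}{1+u^2}=\pi\log|T_0+i|$. The claim now follows from \eqref{eq:length}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:axis}]
Fix $x_0\in\{0,\pi\}$, and put $\varepsilon_j=e^{ijx_0}\in\{\pm1\}$ and $A=\sum_j\varepsilon_jj\zeta_j$. We first show that, with high probability,
\begin{equation}\label{eq:A}
|A|\ge n^{0.9}\max(M_n,\sqrt n).
\end{equation}
By \eqref{eq:KR} with $\delta=n$, we have $\bP(|A|\le n^{1.4})\ll n^{-0.1}$. Next, the swap changes $A$ by $\zeta_{j^*}(\varepsilon_\iota\iota-\varepsilon_{j^*}j^*)+O(Kn)$, where $|\zeta_{j^*}|\ge M_n/2$. The integers $\varepsilon_jj$ are distinct. So only $O(n^{0.9}+Kn/M_n)$ values of $\iota$ lead to $|A|\le n^{0.9}M_n$. This proves \eqref{eq:A}.

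Let $I=\{|x-x_0|\le n^{-1.7}\}$. We have $f_n(x_0+h)=\sum\varepsilon_j\zeta_je^{ijh}+i\mu D(x_0+h)$, with $D'(x_0)=0$ and $|D''|\ll n^3$. Hence, on $I$,
\[
|\re f_n'|\ll n^{1.3}M_n,\qquad\im f_n'=A+O(n^{0.6}M_n+n^{1.3}).
\]
Fix a large $L$ and split $f_n=g_1+g_2$, where $g_1(x)=\sum_{|j|\le L}\zeta_je^{ijx}$. The two parts are independent, $g_1(x_0)$ is real, and $\sup|g_1'|\le n^{0.1}$ with high probability. By \eqref{eq:A}, with high probability $\im g_2$ is monotone on $I$ and
\[
|\re g_2'|\ll n^{0.4}\,|\im g_2'|\quad\text{on }I.
\]

Let $x_*$ be the leftmost minimizer of $|\im g_2|$ on $I$. It depends on $g_2$ only. Suppose that $|f_n(x)|\le\tau\sqrt N/n$ for some $x\in I$. Then $|\im g_2(x_*)|\le|\im g_2(x)|\ll n^{-1/2}$, and so $|\re g_2(x)-\re g_2(x_*)|\ll n^{-0.1}$. It follows that $|g_1(x_0)+\re g_2(x_*)|\le1$. Given $g_2$, this has probability $O(L^{-1/2})$ by \eqref{eq:KR}. Since $L$ is arbitrary, the claim follows.
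\end{proof}

\section{The random rate}\label{sec:rate}

Finally, we describe the limit in Theorem~\ref{thm:stable}. Its mass at infinity is $\bP(\Lambda_\alpha=0)$, and it is exponential only if $\Lambda_\alpha$ is constant.

\begin{proposition}
Let $0<\alpha<2$. Then $\Lambda_\alpha$ is not almost surely constant. Up to a null set, $\Lambda_\alpha=0$ exactly when $r_1>\sum_{\ell\ge2}r_\ell$. This event has probability $0$ if $\alpha\ge1$, and $\sin(\pi\alpha)/(\pi\alpha)$ if $\alpha<1$.
\end{proposition}

\begin{proof}
Almost surely $r_\ell\sim\ell^{-1/\alpha}$, so $\Sigma:=\sum r_\ell$ is infinite for $\alpha\ge1$. For $\alpha<1$ we have $\bE e^{-\lambda\Sigma}=e^{-\Gamma(1-\alpha)\lambda^\alpha}$, and Mecke's formula gives
\[
\bP(2r_1>\Sigma)=\bP(2r_1\ge\Sigma)=\bE\,\Sigma^{-\alpha}=\frac1{\Gamma(1+\alpha)\Gamma(1-\alpha)}=\frac{\sin\pi\alpha}{\pi\alpha}.
\]
If $2r_1>\Sigma$, then $|L_0|\ge2r_1-\Sigma>0$, and so $\Lambda_\alpha=0$.

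Now suppose that $2r_1<\Sigma$. Choose $m$ with $r_1<r_2+\dots+r_m$ and $r_{m+1}<\sum_{\ell>m+1}r_\ell$. By the first inequality, there is a closed polygon with sides $r_1,\dots,r_m$ that does not lie in a line. The map $\theta\mapsto\sum_{\ell\le m}r_\ell e^{i\theta_\ell}$ is a submersion there. Hence the law of this sum dominates a multiple of Lebesgue measure near $0$. By the second inequality, $\sum_{m<\ell\le m'}r_\ell e^{i\theta_\ell}$ can vanish for every large $m'$. So $0$ is in the support of $\sum_{\ell>m}r_\ell e^{i\theta_\ell}$. The conditional density of $L_0$ is therefore bounded below near $0$.

The bound $|J_0(y)|\ll y^{-1/2}$ gives $|\Psi(t,s)|\ll_\Pi|t|^{-3}$ for $|t|\ge2|s|$. Thus the integrable function $s\mapsto(2\pi)^{-2}\int\Psi(t,s)\,dt$ is continuous. Its value at $s=0$ is the continuous density of $L_0$ at $0$, which is positive. Its inverse Fourier transform $p_\Pi(0,\cdot)$ is therefore not identically zero, and $\Lambda_\alpha>0$.

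Lastly, suppose that $\Lambda_\alpha$ equals a constant $\lambda_0$, which must be positive. By Mecke's formula, adding a point $(u,r)$ to $\Pi$ almost surely leaves this value unchanged, for almost every $(u,r)$. That is,
\[
\lambda_0=\frac1{2\pi}\int_0^{2\pi}\!\!\int_\bC|v+iure^{i\theta}|\,p_\Pi(-re^{i\theta},v)\,dv\,d\theta .
\]
Integrate against $2\pi r\,dr$ over $(0,\infty)$. The left side gives $\infty$. The right side gives $\bE\big[|L_1-iuL_0|\,\big|\,\Pi\big]$, which is finite because $\sum r_\ell^2<\infty$. This is a contradiction.
\end{proof}

\end{document}
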